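\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{tikz}

\numberwithin{equation}{section}

\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\var}{var}
\newcommand{\mR}{\mathscr{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A counting proof that the $i$-Catalan monoid $IC_4$\\ is strongly nonfinitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sapir and Volkov proved that a finite $\mR$-trivial semigroup has no finite identity basis if its variety contains the monoid $IC_4$ of order preserving extensive partial injections of a 4-element chain. We give a short proof based on the pigeonhole principle: any finite set of identities of $IC_4$ leaves so many words unchanged that no finite semigroup can tell them all apart. The only result used without proof is Birkhoff's completeness theorem. Since $\mR$-triviality plays no part, the same argument gives the extension to all finite semigroups due to Gusev, Sapir and Volkov, and it also covers finite groupoids.
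\end{abstract}

\section{The Finite Basis Problem}
\label{sec:fbp}

The aim of this paper is to simplify the proof of a theorem of Sapir and Volkov~\cite{SV} on identities of finite semigroups. We fix our terminology here, and describe the theorem and its known proofs in Section~\ref{sec:monoid}. The whole of the new proof is in Section~\ref{sec:main}, and some consequences are drawn in Section~\ref{sec:applications}.

\emph{Words} are finite sequences of variables, nonempty unless stated otherwise. We write $|\mathbf w|$ for the length of a word $\mathbf w$ and $\alf(\mathbf w)$ for the set of its variables. A \emph{factor} of $\mathbf w$ is a word that occupies consecutive positions in $\mathbf w$. A semigroup $S$ \emph{satisfies the identity} $\mathbf u\bumpeq\mathbf v$ if $\mathbf u$ and $\mathbf v$ take the same value under every assignment of elements of $S$ to the variables. A word $\mathbf u$ is an \emph{isoterm} for $S$ if $S$ satisfies no identity $\mathbf u\bumpeq\mathbf v$ with $\mathbf v\ne\mathbf u$.

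The semigroups that satisfy a set $\Sigma$ of identities form the \emph{variety} defined by $\Sigma$. The variety is \emph{finitely based} if $\Sigma$ can be chosen finite. Taking for $\Sigma$ all identities of a semigroup $S$ gives the variety $\var S$ \emph{generated} by $S$, and $S$ is called finitely based if $\var S$ is. The Finite Basis Problem asks which semigroups have this property; the finite case is surveyed in~\cite{Vo01}.

We use Birkhoff's completeness theorem \cite{Bi35}, \cite[Section~II.14]{BuSa81} in its usual form for semigroups. By a \emph{substitution} we mean a map that sends variables to nonempty words, extended to words by concatenation.

\begin{proposition}
\label{prop:birkhoff}
An identity $\mathbf w\bumpeq\mathbf w'$ holds in the variety defined by $\Sigma$ if and only if $\mathbf w$ can be turned into $\mathbf w'$ by finitely many steps of the following kind: replace a factor $\vartheta(\mathbf u)$ with $\vartheta(\mathbf v)$, where $\vartheta$ is a substitution and $\Sigma$ contains $\mathbf u\bumpeq\mathbf v$ or $\mathbf v\bumpeq\mathbf u$.
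\end{proposition}

\section{The monoid $IC_4$ and its identities}
\label{sec:monoid}

The $i$-\emph{Catalan monoid} $IC_4$ consists of the partial injections $\alpha$ of the chain $1<2<3<4$ that are \emph{order preserving} ($i\le j$ implies $i\alpha\le j\alpha$) and \emph{extensive} ($i\le i\alpha$) on their domains. Maps act on the right and are composed from left to right. A semigroup is $\mR$-\emph{trivial} if distinct elements generate distinct principal right ideals.

The main theorem of Sapir and Volkov \cite[Theorem~3.1]{SV} says that a finite $\mR$-trivial semigroup $S$ with $IC_4\in\var S$ is never finitely based. We borrow the following notion from their proof. A variable of a word $\mathbf u$ is \emph{linear} if it occurs in $\mathbf u$ just once, and \emph{repeated} otherwise. The word $\mathbf u$ is \emph{sparse} if there is a linear variable between any two occurrences of the same variable.

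We know of two earlier proofs of the theorem. The original one shows, in six steps, that sparse words are isoterms for $IC_4$, starting from Goldberg's description of the identities of $i$-Catalan monoids (see \cite[Proposition~2.5]{SV}). It constructs words by iterated insertion of new variables, and finds identities of $S$ that change these words, using results of Brzozowski--Fich and Simon (see \cite[Proposition~2.8]{SV}). A criterion from~\cite{Sa15} completes the argument.

The second proof is due to Gusev, Sapir and Volkov \cite[Theorem~8]{GSV}. They show that $IC_4$ is \emph{strongly nonfinitely based}, which means that the conclusion holds for every finite semigroup $S$. They quote the result on sparse words and distinguish two cases. If all local submonoids of $S$ lie in the pseudovariety $\mathbf{DS}$, then the structure theory of $\mathbf{DS}$ supplies suitable identities. If not, then $\var S$ contains the 6-element Brandt monoid, which by a theorem of Mark Sapir~\cite{Sa87} lies in no finitely based locally finite variety.

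Both proofs thus extract explicit identities from the structure of $S$, and both work with words in which no factor of length~2 is repeated. Such a word has length at most quadratic in the number of its variables. We allow much longer factors to be repeated. This makes the supply of words so large that the required identity exists by counting, and nothing about $S$ has to be known except that it is finite.

Our words adapt a construction of Conlon, Fox and Sudakov from the theory of pattern avoidance. To obtain many words that avoid Zimin words, they concatenate permutations of several disjoint alphabets in cyclic order \cite[Section~3]{CFS}, and they list a family of words in all possible orders \cite[Section~4]{CFS}. The bound on the number of functions that we use is the classical one behind the local finiteness of $\var S$~\cite{Bi35}.

\section{Main result}
\label{sec:main}

\begin{theorem}
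\label{thm:main}
Let $S$ be a finite semigroup. No variety $\mathbf V$ with $IC_4\in\mathbf V\subseteq\var S$ is finitely based.
\end{theorem}

The case $\mathbf V=\var S$ is the theorem of~\cite{GSV}, and taking $S$ to be $\mR$-trivial as well gives the theorem of~\cite{SV}.

We begin with the words. Given $n,k\ge1$, take $2nk$ distinct variables $x_{i,j}$, where $1\le i\le 2n$ and $1\le j\le k$. For a permutation $\pi$ of $\{1,\dots,k\}$, call the word
\[
\mathbf b_i(\pi)=x_{i,1\pi}\,x_{i,2\pi}\cdots x_{i,k\pi}
\]
a \emph{block of type} $i$. List all the permutations in any order $\pi_1,\dots,\pi_{k!}$ and put
\begin{equation}
\label{eq:words}
\mathbf w=\prod_{r=1}^{k!}\mathbf b_1(\pi_r)\,\mathbf b_2(\pi_r)\cdots\mathbf b_{2n}(\pi_r).
\end{equation}
Different lists give different words, so we obtain a set $W(n,k)$ of $(k!)!$ words. For example, after renaming the variables, $W(1,2)$ consists of $ab\cdot cd\cdot ba\cdot dc$ and $ba\cdot dc\cdot ab\cdot cd$. Every $\mathbf w\in W(n,k)$ has the following properties, which replace the properties with the same labels in~\cite{SV}.
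\begin{itemize}
\item[(P1)] A factor that occurs in $\mathbf w$ more than once has length less than $2k$.
\item[(P2)] Two occurrences of a variable in $\mathbf w$ are more than $(2n-1)k$ positions apart.
\end{itemize}
Indeed, adjacent blocks in \eqref{eq:words} have different types, and different types use disjoint sets of variables. Hence a factor equal to a block cannot cross a boundary between blocks. As the blocks in \eqref{eq:words} are pairwise distinct, each of them occurs in $\mathbf w$ only once. Every factor of length at least $2k$ contains a whole block, and (P1) follows. For (P2), two occurrences of a variable lie in different blocks of the same type, and such blocks are separated by at least $2n-1$ others.

The first lemma is the counterpart of \cite[Lemma~3.3]{SV} for these words.

\begin{lemma}
\label{lem:sparse}
If $|\mathbf u|\le n$ and $\vartheta(\mathbf u)$ is a factor of a word $\mathbf w\in W(n,k)$ for some substitution $\vartheta$, then $\mathbf u$ is sparse.
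\end{lemma}

\begin{proof}
Otherwise $\mathbf u$ has a factor $x\mathbf cx$, with $\mathbf c$ possibly empty, all of whose variables are repeated in $\mathbf u$. By (P1), the image of each of these variables has length less than $2k$, whence $|\vartheta(x\mathbf c)|<2k(n-1)$. But the first variable of $\vartheta(x)$ has two occurrences in $\mathbf w$ that are $|\vartheta(x\mathbf c)|$ positions apart. This contradicts (P2).
\end{proof}

The next statement is \cite[Lemma~3.4]{SV}. We prove it directly from the definition of $IC_4$.

\begin{lemma}
\label{lem:isoterm}
If $\mathbf u$ is sparse and $IC_4$ satisfies $\mathbf u\bumpeq\mathbf v$, then $\mathbf u=\mathbf v$.
\end{lemma}

\begin{proof}
Multiply the identity by a new variable on the left and by another on the right. We may then assume that $\mathbf u=t_0\mathbf a_1t_1\cdots\mathbf a_ht_h$, where $h\ge1$ and $t_0,\dots,t_h$ are all the linear variables of $\mathbf u$, and that $\mathbf v$ also begins with $t_0$ and ends with $t_h$. Since $\mathbf u$ is sparse, each $\mathbf a_i$ is empty or consists of distinct variables. It suffices to show, for each factor $s\mathbf at=t_{i-1}\mathbf a_it_i$, that
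\begin{equation}
\label{eq:claim}
\text{$s$ and $t$ are linear in $\mathbf v$, and $s\mathbf at$ is a factor of $\mathbf v$,}
\end{equation}
because these factors then spell out $\mathbf v$ from its first variable to its last.

Suppose that $\mathbf a$ is nonempty. Choose any variable $x$ of $\mathbf a$ and write $\mathbf a=\mathbf cx\mathbf d$, with $\mathbf c$ and $\mathbf d$ possibly empty. Let $Z$ be the set of all variables other than $s$ and $t$, and consider the following graph, where a loop marked with a set is labelled by every variable of that set.
\begin{center}
\begin{tikzpicture}[>=latex,vertex/.style={circle,draw,inner sep=2.5pt}]
\node[vertex] (v1) at (0,0) {1};
\node[vertex] (v2) at (2.4,0) {2};
\node[vertex] (v3) at (4.8,0) {3};
\node[vertex] (v4) at (7.2,0) {4};
\path[->] (v1) edge node[above] {$s$} (v2)
          (v2) edge node[above] {$x$} (v3)
          (v3) edge node[above] {$t$} (v4)
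          (v1) edge[loop above] node {$Z$} (v1)
          (v2) edge[loop above] node {$\alf(\mathbf c)$} (v2)
          (v3) edge[loop above] node {$\alf(\mathbf d)$} (v3)
          (v4) edge[loop above] node {$Z$} (v4);
\end{tikzpicture}
\end{center}
No variable labels two edges with a common start or two edges with a common end. Thus the edges labelled by a variable $y$ define a partial injection $\varphi(y)$. It sends each point $j$ of its domain to $j$ or $j+1$, so it is extensive and order preserving, that is, $\varphi(y)\in IC_4$.

The value of a word under $\varphi$ sends $1$ to $4$ exactly when the word labels a path from $1$ to $4$. The word $\mathbf u$ labels such a path, and therefore so does $\mathbf v$. Hence $s$ and $t$ are linear in $\mathbf v$, and $\mathbf v$ has a factor $s\mathbf a't$ with
\[
\mathbf a'=\mathbf c'x\mathbf d',\qquad \alf(\mathbf c')\subseteq\alf(\mathbf c),\qquad \alf(\mathbf d')\subseteq\alf(\mathbf d)
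\]
for some possibly empty $\mathbf c'$ and $\mathbf d'$. The word $\mathbf a'$ does not depend on the choice of $x$. Letting $x$ vary, we see that $\mathbf a'$ consists of the variables of $\mathbf a$, each taken once, and that a variable preceding $x$ in $\mathbf a'$ also precedes $x$ in $\mathbf a$. So $\mathbf a'=\mathbf a$, which proves~\eqref{eq:claim}.

If $\mathbf a$ is empty, use instead the graph $1\xrightarrow{s}2\xrightarrow{t}3$ with loops marked $Z$ at $1$ and $3$. As before, $\mathbf v$ labels a path from $1$ to $3$ because $\mathbf u$ does, and this is \eqref{eq:claim}.
\end{proof}

The semigroup $S$ enters only through the last lemma.

\begin{lemma}
\label{lem:count}
For every finite semigroup $S$ and every $n\ge1$, there are $k\ge1$ and distinct words $\mathbf w,\mathbf w'\in W(n,k)$ such that $S$ satisfies $\mathbf w\bumpeq\mathbf w'$.
\end{lemma}

\begin{proof}
Let $m=|S|$. Evaluating a word of $W(n,k)$ in $S$ gives one of the $m^{m^{2nk}}$ functions $S^{2nk}\to S$. Since $k!$ outgrows every exponential function of $k$, we have $k!-1>(m^{2n})^k\log_2m$ for large $k$, and then
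\[
|W(n,k)|=(k!)!\ge 2^{k!-1}>m^{m^{2nk}}.
\]
Hence two distinct words of $W(n,k)$ give the same function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathbf V$ is defined by a finite set $\Sigma$, and let $n\ge1$ bound the lengths of both sides of all identities in $\Sigma$. These identities hold in $IC_4$. Take distinct $\mathbf w,\mathbf w'\in W(n,k)$ as in Lemma~\ref{lem:count}. The identity $\mathbf w\bumpeq\mathbf w'$ holds in $\mathbf V\subseteq\var S$, so $\mathbf w$ can be turned into $\mathbf w'$ by the steps of Proposition~\ref{prop:birkhoff}. But if such a step replaces a factor $\vartheta(\mathbf u)$ of $\mathbf w$ with $\vartheta(\mathbf v)$, then $\mathbf u$ is sparse by Lemma~\ref{lem:sparse}, and $\mathbf u=\mathbf v$ by Lemma~\ref{lem:isoterm}. Thus no step changes $\mathbf w$, a contradiction.
\end{proof}

\section{Applications}
\label{sec:applications}

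\subsection{Known consequences}

Theorem~\ref{thm:main} can replace the main theorems of \cite{SV} and \cite{GSV} in all their applications. For instance, let $C_5$ be the Catalan monoid of total order preserving extensive maps of a 5-element chain. Since $IC_4\in\var C_5$ by \cite[Proposition~2.7]{SV}, no finite semigroup whose variety contains $C_5$ is finitely based. Many such semigroups, among them free tree monoids and 0-Hecke monoids, are exhibited in \cite[Section~4]{SV}.

\subsection{Finite groupoids}

A \emph{groupoid} is a set with a binary operation that need not be associative. Its identities and its variety are defined as in Section~\ref{sec:fbp}, with bracketed words in place of words. The theorem of \cite{GSV} concerns varieties generated by finite semigroups. The counting argument removes this restriction.

\begin{cor}
\label{cor:groupoid}
A finite groupoid $G$ whose variety contains $IC_4$ is not finitely based.
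\end{cor}

\begin{proof}
Suppose that the identities of $G$ have a finite basis. Deleting the brackets from it gives a finite set $\Sigma$ that defines the variety $\mathbf V$ of all semigroups in $\var G$, and $IC_4\in\mathbf V$. Choose $n$ for $\Sigma$ as in the proof of Theorem~\ref{thm:main}. If all words are bracketed from the left, the proof of Lemma~\ref{lem:count} applies to $G$ without change. Hence $G$, and with it $\mathbf V$, satisfies $\mathbf w\bumpeq\mathbf w'$ for some $k$ and some distinct $\mathbf w,\mathbf w'\in W(n,k)$. The proof of Theorem~\ref{thm:main} shows that this is impossible.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof explains the theorem as a matter of growth. In a variety generated by an $m$-element semigroup, the free object on $r$ generators has at most $m^{m^r}$ elements. In a finitely based variety containing $IC_4$, the free object on $2nk$ generators has at least $(k!)!$ elements, for a fixed $n$ and all $k$. The second bound eventually exceeds the first, whatever $m$ is.

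The price of counting is that Lemma~\ref{lem:count} does not say which two words coincide on $S$, whereas the proofs in \cite{SV}, and in the first case of \cite{GSV}, write their identities down. A different nonconstructive argument, using semilinear sets and random set systems, was recently given by Wang, Yin and Wang~\cite{WYW} for the 3-element semiring $S_7$.

As in the earlier proofs, the monoid $IC_4$ is used only through Lemma~\ref{lem:isoterm}. Theorem~\ref{thm:main} and Corollary~\ref{cor:groupoid} therefore remain true when $IC_4$ is replaced by any semigroup, with or without an identity element, for which all sparse words are isoterms. A 9-element strongly nonfinitely based monoid, obtained by Gusev from this condition, is announced in \cite[Remark~9]{GSV}.

\end{document}
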